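\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{\bf Characterizations of the normal distribution by the shape of a minimal sample and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standardized residuals of a normal sample are uniformly distributed on a sphere. Zinger showed in 1956 that this property characterizes the normal law for samples of size at least six. We prove that three observations suffice, which is best possible, and we assume neither moments nor a density. More generally, a law on $\R^d$ is normal if, and only if, the affine shape of $d+2$ independent observations is distributed as under normality. It is isotropic normal if, and only if, three independent observations span a triangle whose shape is distributed like that of a Gaussian triangle. The proof turns the hypothesis into an explicit formula for the unknown density and extrapolates this formula to complex arguments. As an application, we obtain a test of normality that is consistent against every alternative, even if location and scale change after every third observation.
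\end{abstract}

\section{Introduction}

Most tests of normality see the data only after standardization. Given independent and identically distributed (iid.) real random variables $X_1,\dots,X_n$ with sample mean $\overline X_n$ and sample variance $S_n^2$, they are functions of the residuals
\begin{equation}\label{residuals}
Y_{n,j}=(X_j-\overline X_n)/S_n,\qquad j=1,\dots,n.
\end{equation}
Under normality, the residual vector is uniformly distributed on a sphere of dimension $n-2$. If a non-normal law shared this property, no test based on (\ref{residuals}) could detect it, however many samples of size $n$ were available. The question whether such a law exists goes back to Kolmogorov and to the problem of testing the type of a distribution from many small samples [see \cite{P56}].

\cite{Z56} proved that there is no such law for $n\ge6$ [see also \cite{ZL64} and Chapter 13 of \cite{KLR73}]. For $n=2$, every continuous law has uniform residuals. To our knowledge, the cases $n=3,4,5$ have remained open for general distributions. One way to understand the number six is that six observations provide three independent differences. Their ratios determine their common law up to scale [cf. \cite{K67}], and Cram\'er's decomposition theorem then applies. Two differences do not suffice for this argument, since the ratio of two non-normal iid. variables can have the Cauchy law [see \cite{M56} and \cite{L58}].

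The question has two multivariate forms. Affine invariant tests of multivariate normality [see \cite{H02}] observe a sample in $\R^d$ up to affine maps, and the first sample size at which they can see anything is $d+2$. In the statistical theory of shape, a sample is observed up to similarities, and the first case of interest is a triangle. The shape of a planar Gaussian triangle is uniformly distributed on the shape sphere of \cite{K84}, and one asks whether any other parent law has this property. Related problems of reconstructing a type from invariant statistics were studied by \cite{P65} and \cite{S83}.

We answer all three questions at the smallest possible sample size. In particular, three iid. real random variables are normal if, and only if,
\begin{equation}\label{ratio}
T=\frac{X_1+X_2-2X_3}{\sqrt3\,(X_1-X_2)}
\end{equation}
has the standard Cauchy distribution.

Our strategy resembles that of \cite{BE18}, who derive fixed point characterizations from Stein's density approach, modelled on the zero-bias transformation of \cite{GR97}. They first free a characterizing identity from its test functions. The result is an explicit formula, involving an expectation under the unknown law, which forces that law to have a density. They then keep using the formula in a range where it no longer describes a probability distribution. Our proof has two analogous steps, starting from the identity that invariant test functions have the same expectations as under normality. For (\ref{ratio}), the first step gives a density $p$ with
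\begin{equation}\label{explicit}
\E\left[\int_\R |s|\,p(X_1+sa)\,p(X_1+sb)\dd s\right]=\frac{\sqrt3}{2\pi\,(a^2-ab+b^2)},\qquad a,b\neq0 .
\end{equation}
In the second step, \cite{BE18} enlarge the class of laws, whereas we enlarge the range of the arguments. For $a=e^{i\alpha}$ and $b=e^{-i\alpha}$ with $|\alpha|<\pi/6$, formula (\ref{explicit}) is no longer a statement about the density of a statistic. It remains true, however, and its integrand is non-negative. It therefore controls the growth of $p$ in the complex plane. We show that this forces $p(z)\,p(\omega z)\,p(\overline\omega z)$, where $\omega=e^{2\pi i/3}$, to be a polynomial, and normality follows.

Section \ref{SEC notation} fixes the setting. Section \ref{SEC identity} contains the explicit identity, and Section \ref{SEC entire} determines the densities that are compatible with it. The characterization theorem and examples follow in Section \ref{SEC main}, and Section \ref{SEC gof} deals with tests of fit. The longer proofs are collected in the appendix.

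\section{Notation and invariance conditions}\label{SEC notation}

Throughout, $X,X_1,X_2,\dots$ are iid. with an arbitrary law $\mu$ on $\R^d$, $d\ge1$, and $Z_1,Z_2,\dots$ are iid. with the standard normal law $\gamma$. We write $a=a'+ia''$ for the decomposition of $a\in\C^d$ into real and imaginary parts, and $z\cdot w=\sum_j z_jw_j$. The density of $\gamma$ extends to the entire function $\varphi(z)=(2\pi)^{-d/2}\exp(-z\cdot z/2)$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $C$ denotes positive finite constants which may change from line to line.

We consider two groups $\G$ of maps $ga=g0+L_ga$, each with two associated integers:
\begin{itemize}
\item[\bfseries(G1)] all invertible affine maps of $\R^d$, with $k=d$ and $\sigma=1$;
\item[\bfseries(G2)] all similarities, that is, $L_g=sO$ with $s>0$ and $O$ orthogonal, with $k=1$ and $\sigma=d$.
\end{itemize}
The groups coincide for $d=1$. We put $J_g=|\det L_g|$, and we let $g$ act on $\C^d$ by the same formula.

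\begin{definition}[\textbf{Normal shapes}]
A function $f$ on $(\R^d)^n$ is \emph{invariant} if $f(gx_1,\dots,gx_n)=f(x_1,\dots,x_n)$ for all $g\in\G$. The law $\mu$ has \emph{normal $n$-shapes} if
\begin{equation}\label{hypothesis}
\E f(X_1,\dots,X_n)=\E f(Z_1,\dots,Z_n)
\end{equation}
for every measurable invariant test function $f$ with values in $[0,\infty]$.
\end{definition}

This property passes from $n$ to all smaller sample sizes. We will use it for $n=k+2$, and we treat the first $k$ points as anchors. Put $c_1=0$ and $c_j=e_{j-1}$ for $2\le j\le k$. For $y=(y_1,\dots,y_k)\in(\R^d)^k$, define a measure $\lambda_y$ on $\{g\in\G\mid gc_j=y_j,\ j\le k\}$ as follows.
\begin{itemize}
\item Under (G1), we have $L_g=(y_2-y_1,\dots,y_d-y_1,v)$ with a free last column $v\in\R^d$, and $\lambda_y(\mathrm dg)=\mathrm dv/J_g$. If $y$ is affinely dependent, then $\lambda_y=0$.
\item Under (G2), $\lambda_y(\mathrm dg)=s^{-1}\dd s\dd O$, where $\mathrm dO$ is the Haar probability measure.
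\end{itemize}
In both cases, left multiplication by $\tilde g\in\G$ maps $\lambda_y$ to $\lambda_{\tilde gy}$. We set
\[
\pi_\mu=\int\lambda_y\ \mu^{\otimes k}(\mathrm dy),
\]
which is a $\sigma$-finite measure on $\G$.

For $a\in\C^d$, the points $(x_1,\dots,x_{k+2})=(c_1,\dots,c_k,a,\overline a)$ have a real mean $x_0$ and a real scatter matrix
\begin{equation}\label{scatter}
S(a)=\sum_{j=1}^{k+2}(x_j-x_0)(x_j-x_0)^\top=S(a')-2\,a''a''^\top .
\end{equation}
We define an open set $D\subset\C^d$ and a function $K$ on $D$ by
\begin{align*}
D&=\{a\mid S(a)\text{ is positive definite}\},& K(a)&=\big(\det S(a)\big)^{-(d+1)/2}&&\text{under (G1)},\\
D&=\{a\mid \tr S(a)>0\},& K(a)&=\big(\tr S(a)\big)^{-d}&&\text{under (G2)}.
\end{align*}
Under (G2), we have $\tr S(a)=\frac23(|a'|^2-3|a''|^2)$. In both cases, $D_0=D\cap\R^d$ is the complement of the affine hull of $c_1,\dots,c_k$. By (\ref{scatter}), every $a\in D$ is joined to $a'\in D_0$ by a segment in $D$. Hence a holomorphic function on $D$ that vanishes on $D_0$ vanishes identically.

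\section{The explicit identity}\label{SEC identity}

If $\mu$ had a continuous density $p$, test functions concentrating at the orbit of $(c_1,\dots,c_k,a,b)$ would formally turn the left-hand side of (\ref{hypothesis}) into $\int J_g^2\,p(ga)\,p(gb)\,\pi_\mu(\mathrm dg)$. For $d=1$, this is the expression in (\ref{explicit}). The next lemma shows that a density exists automatically, and that we may take $a$ complex and $b=\overline a$.

\begin{lemma}\label{LEM identity}
If $\mu$ has normal $(k+2)$-shapes, then $\mu$ has a density $p$ which extends to an entire function on $\C^d$, and
\begin{equation}\label{master}
\int_\G J_g^2\,|p(ga)|^2\,\pi_\mu(\mathrm dg)=c\,K(a),\qquad a\in D,
\end{equation}
where $c\in(0,\infty)$ depends only on $\G$.
\end{lemma}

We prove this in Appendix \ref{APP identity}. Most of the argument needs only the points $a=e^{i\alpha}e_d$, for which the two groups lead to the same kind of bound. Put
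\[
\tau(\alpha)=\cos^2\alpha-3\sin^2\alpha\in(0,1],\qquad|\alpha|<\pi/6 .
\]

\begin{corollary}\label{COR lines}
In the situation of Lemma \ref{LEM identity},
\begin{equation}\label{lines}
\int_{\R^d}\int_{\R^d}p(y)\,\big|p(y+e^{i\alpha}v)\big|^2\,|v|^\sigma\dd y\dd v\le C\,\tau(\alpha)^{-(d+\sigma)/2},\qquad|\alpha|<\pi/6 .
\end{equation}
\end{corollary}

The calculation is in Appendix \ref{APP lines}.

\begin{remark}
The positivity of $\mu$ is essential. For $d=1$ and $\varepsilon>0$, consider the finite signed measure with Fourier transform $\exp(-t^2/2-\varepsilon t^4)$. If $t_1+t_2+t_3=0$, then $\sum_jt_j^4=\frac12(\sum_jt_j^2)^2$. Under the threefold product of this measure, the centered sample is thus rotation invariant, and (\ref{hypothesis}) holds for $n=3$ and all bounded invariant $f$. Consequently, no argument that is also valid for signed measures can settle the case $n=3$. In our proof, positivity makes the left-hand side of (\ref{master}) a squared Hilbert space norm.
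\end{remark}

\section{Entire densities}\label{SEC entire}

We first consider functions of one variable. Recall that $\omega=e^{2\pi i/3}$, and write $M_f(R)=\max_{|\zeta|\le R}|f(\zeta)|$.

\begin{lemma}\label{LEM one variable}
Let $f\not\equiv0$ be an entire function on $\C$ which is non-negative on $\R$. Suppose that, for some integer $N\ge2$,
\begin{equation}\label{one variable}
\int_\R f(r)\int_{-\pi/6}^{\pi/6}\int_\R\big|f(r+se^{i\alpha})\big|^2\,|s|^{N-1}\,\tau(\alpha)^N\dd s\dd\alpha\dd r<\infty .
\end{equation}
Then $\log M_f(R)=o(R^3)$ as $R\to\infty$, and $f(\zeta)f(\omega\zeta)f(\overline\omega\zeta)$ is a polynomial.
\end{lemma}

The proof, in Appendix \ref{APP one variable}, rests on a geometric coincidence. Condition (\ref{one variable}) bounds $f(r)|f(\zeta)|^2$ when $\zeta$ lies in the double sector with vertex $r$ and half-angle $\pi/6$, and the point $\omega r$ lies exactly on the boundary of this sector. The use of growth conditions and Phragm\'en--Lindel\"of arguments to single out Gaussian functions is familiar from the uncertainty principles of \cite{H33} and of Beurling [see \cite{H91}].

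Applying the lemma along lines in $\R^d$ gives the following result, proved in Appendix \ref{APP rigidity}.

\begin{theorem}\label{THM rigidity}
Let $p$ be a probability density on $\R^d$ which extends to an entire function and satisfies (\ref{lines}) for some integer $\sigma\ge1$. Then $p$ is a normal density.
\end{theorem}

\section{Characterizations of the normal distribution}\label{SEC main}

\begin{theorem}\label{THM main}
Let $\mu$ be any probability measure on $\R^d$.
\begin{itemize}
\item[(a)] Under (G1) and for $n\ge d+2$, the law $\mu$ has normal $n$-shapes if, and only if, it is normal with a non-singular covariance matrix.
\item[(b)] Under (G2) and for $n\ge3$, the law $\mu$ has normal $n$-shapes if, and only if, it is normal and its covariance matrix is a positive multiple of the identity.
\end{itemize}
For smaller $n$, in either case, every absolutely continuous law has normal $n$-shapes.
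\end{theorem}

\begin{proof}
The laws named in (a) and (b) are the images of $\gamma$ under $\G$, so they satisfy (\ref{hypothesis}). The last claim holds because $\G$ acts transitively on affinely independent $n$-tuples for $n\le k+1$.

Conversely, let $\mu$ have normal $n$-shapes for some $n\ge k+2$. By Lemma \ref{LEM identity}, Corollary \ref{COR lines} and Theorem \ref{THM rigidity}, $\mu$ has a normal density $p$. This proves (a).

For (b), let $\Gamma$ be the inverse of the covariance matrix. Completing the square gives
\[
\int_{\R^d}p(y)\,|p(y+w)|^2\dd y=C\exp\Big(w''\cdot\Gamma w''-\tfrac13\,w'\cdot\Gamma w'\Big),\qquad w\in\C^d .
\]
Suppose that $\Gamma$ has unit eigenvectors $u_1,u_2$ with eigenvalues $\rho_1<\rho_2$. Choose $t$ with $\rho_1/\rho_2<t^2<1$, and put $a=\sqrt3\,u_1+itu_2$. Then $a\in D$. At $w=sOa$, the exponent above is positive for all $s>0$ and all $O$ in a neighbourhood of the identity. The left-hand side of (\ref{master}) is therefore infinite, which is a contradiction.
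\end{proof}

\begin{example}[\textbf{Residuals on the real line}]\label{EX line}
Let $d=1$. Every invariant function of a non-constant sample is a function of the residuals (\ref{residuals}). Thus, if for one $n\ge3$ the residual vector is almost surely defined and uniform on its sphere, then $\mu$ is normal.

For $n=3$, define $T$ by (\ref{ratio}), with $T=0$ if $X_1=X_2$. If $T$ is standard Cauchy, then $X_1\ne X_2$ almost surely, and on this event $T$ determines the orbit of the sample. Since $T$ is standard Cauchy under normality, $\mu$ is a non-degenerate normal law if, and only if, $T$ is standard Cauchy.
\end{example}

\begin{example}[\textbf{The Shapiro--Wilk statistic}]
For $n=3$, the statistic of \cite{SW65} equals $W=3/\big(4(1-u+u^2)\big)$, where $u=(X_{(2)}-X_{(1)})/(X_{(3)}-X_{(1)})$. It determines the sample up to affine maps and permutations. By exchangeability, it suffices to check (\ref{hypothesis}) for symmetric $f$. Hence $W$ has its null distribution only if $\mu$ is normal.
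\end{example}

\begin{example}[\textbf{Random triangles}]
By part (b), the joint law of the interior angles of a triangle with iid. vertices identifies the isotropic normal laws in every dimension $d\ge2$. For $d=2$, identify $\R^2$ with $\C$. Then (\ref{ratio}) is a stereographic coordinate on the shape sphere, in which the uniform law has density $\pi^{-1}(1+|t|^2)^{-2}$. A planar triangle with iid. vertices thus has a uniformly distributed shape if, and only if, its vertices are isotropic normal.
\end{example}

\begin{example}[\textbf{Multivariate residuals}]
If the sample covariance matrix $\widehat\Sigma_n$ is invertible, the numbers
\[
(X_j-\overline X_n)\cdot\widehat\Sigma_n^{-1}(X_\ell-\overline X_n),\qquad 1\le j,\ell\le n,
\]
determine the affine orbit of the sample. By part (a), if for one $n\ge d+2$ they are almost surely defined and have the same joint law as under normality, then $\mu$ is normal.
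\end{example}

\section{Applications to testing for normality}\label{SEC gof}

By Theorem \ref{THM main}, every non-normal law on $\R^d$ is detected, with power exceeding the size, by some affine invariant test based on $d+2$ observations. This matters most when the data come in many small groups, each with its own nuisance parameters. We spell out the univariate case.

Theorem 4.1 of \cite{BE18}, applied to the Cauchy density, states that a real random variable $T$ is standard Cauchy if, and only if,
\begin{equation}\label{fixed point}
\mathbb P(T\le t)=\E\left[\frac{2T\,(T-t)}{1+T^2}\,\mathds 1\{T\le t\}\right],\qquad t\in\R .
\end{equation}
The integrability conditions of that theorem hold for every $T$, because $u/(1+u^2)$ and $u^2/(1+u^2)$ are bounded. Together with Example \ref{EX line}, this gives a fixed point characterization of the whole normal family which involves neither parameters nor moment conditions.

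\begin{corollary}\label{COR fixed point}
A law $\mu$ on $\R$ is a non-degenerate normal law if, and only if, the ratio (\ref{ratio}) satisfies (\ref{fixed point}).
\end{corollary}

Suppose that we observe $m$ triples $b_\ell+s_\ell X_{\ell,j}$, where $\ell\le m$ and $j\le3$. The $X_{\ell,j}$ are iid. with law $\mu$, and $b_\ell\in\R$ and $s_\ell>0$ are arbitrary unknown constants. We test the hypothesis $\mathbf{H_0}$ that $\mu$ is a non-degenerate normal law. The ratios $T_1,\dots,T_m$ of the triples are iid. and do not depend on the nuisance parameters. Put
\[
\psi(u,t)=\left(\frac{2u(u-t)}{1+u^2}-1\right)\mathds 1\{u\le t\},\qquad
B_m=m\int_\R\bigg(\frac1m\sum_{\ell=1}^m\psi(T_\ell,t)\bigg)^2w(t)\dd t,
\]
where $w>0$ satisfies $\int(1+t^2)\,w(t)\dd t<\infty$. The null distribution of $B_m$ is that for iid. standard Cauchy variables, so exact critical values can be simulated.

\begin{corollary}
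At any fixed level in $(0,1)$, the test that rejects $\mathbf{H_0}$ for large values of $B_m$ is consistent as $m\to\infty$ against every law $\mu$ that violates $\mathbf{H_0}$.
\end{corollary}

\begin{proof}
We have $|\psi(u,t)|\le1+|t|$. Under $\mathbf{H_0}$, the summands are centered, so $\E B_m\le\int(1+|t|)^2w(t)\dd t$, and the critical values stay bounded. Under an alternative, $t\mapsto\E\psi(T_1,t)$ is right-continuous, and it is not identically zero by Corollary \ref{COR fixed point}. The strong law of large numbers in $L^2(w(t)\dd t)$ gives $B_m/m\to\int(\E\psi(T_1,t))^2w(t)\dd t>0$ almost surely.
\end{proof}

By the last claim of Theorem \ref{THM main}, no test that is invariant within each group has this property if triples are replaced by pairs.

\section{Conclusions}

We determined the smallest sample whose shape identifies the normal distribution. Its size is three on the real line, three for similarity shapes in any dimension, and $d+2$ for affine shapes in $\R^d$. In all cases, an identity for invariant test functions was replaced by an explicit formula for the density, and the decisive information came from arguments at which this formula has no probabilistic meaning. The results are qualitative. They do not say how close to normal a law must be when its shapes are nearly normal, and we have not studied the finite-sample power of the test in Section \ref{SEC gof}.

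\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{LEM identity}}\label{APP identity}

\emph{Step 1: the normal case.} For $a\in\C^d$, put $\Phi_a(g)=J_g\,\varphi(ga)$. With the points $x_j$ from (\ref{scatter}),
\[
\sum_{j=1}^{k+2}(gx_j)\cdot(gx_j)=(k+2)\,|gx_0|^2+\tr\big(L_gS(a)L_g^\top\big).
\]
Under (G1), the change of variables from $(y_1,\dots,y_d,v)$ to $(g0,L_g)$ preserves Lebesgue measure. Integrating out the translation $g0$, we find that $\int|\Phi_a|^2\dd\pi_\gamma$ equals
\[
C\int_{\R^{d\times d}}|\det L|\,e^{-\tr(LS(a)L^\top)/2}\dd L
\qquad\text{or}\qquad
C\int_0^\infty s^{2d-1}e^{-s^2\tr S(a)/2}\dd s
\]
under (G1) or (G2), respectively. For $a\in D$, replace $L$ by $LS(a)^{-1/2}$, or $s$ by $s(\tr S(a))^{-1/2}$. This yields
\begin{equation}\label{Gaussian norm}
\|\Phi_a\|^2_{L^2(\pi_\gamma)}=c\,K(a),\qquad a\in D .
\end{equation}
Let $P$ be an open polydisc with center $b$ and radius $r$ whose closure lies in $D$. Expand
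\begin{equation}\label{series}
\Phi_a(g)=\sum_\beta\Phi_{b,\beta}(g)\,(a-b)^\beta,\qquad a\in P .
\end{equation}
Cauchy's formula, Minkowski's inequality and (\ref{Gaussian norm}) give $\|\Phi_{b,\beta}\|\le Cr^{-|\beta|}$. So (\ref{series}) converges absolutely in $L^2(\pi_\gamma)$, and $a\mapsto\Phi_a$ is a holomorphic map from $D$ to $L^2(\pi_\gamma)$.

\smallskip
\emph{Step 2: an isometry.} For $\psi\in C_c(D_0)$, put $V_\mu\psi(g)=\E\psi(g^{-1}X)$. Then $V_\gamma\psi=\int\psi(a)\Phi_a\dd a$, which is a Bochner integral in $L^2(\pi_\gamma)$. For non-negative $\psi_1,\psi_2\in C_c(D_0)$, the function
\[
f(y_1,\dots,y_k,x,\tilde x)=\int\psi_1(g^{-1}x)\,\psi_2(g^{-1}\tilde x)\,\lambda_y(\mathrm dg)
\]
is invariant, by the equivariance of $\lambda_y$. Hence (\ref{hypothesis}) and Tonelli's theorem give
\[
\int V_\mu\psi_1\,V_\mu\psi_2\dd\pi_\mu=\int V_\gamma\psi_1\,V_\gamma\psi_2\dd\pi_\gamma<\infty .
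\]
By linearity, $V_\gamma\psi\mapsto V_\mu\psi$ is a well-defined isometry. It extends to an isometry $U:\mathcal H\to L^2(\pi_\mu)$, where $\mathcal H$ is the closure of $\{V_\gamma\psi\mid\psi\in C_c(D_0)\}$ in the complex space $L^2(\pi_\gamma)$. If $\xi\perp\mathcal H$, the holomorphic function $a\mapsto\langle\Phi_a,\xi\rangle$ vanishes on $D_0$, hence on $D$. Thus $\Phi_a\in\mathcal H$ for all $a\in D$.

\smallskip
\emph{Step 3: removing the test functions.} We argue as in the classical proof that a process with an analytic covariance has analytic paths [see \cite{B59}]. For $r_1<r$, the series $\sum_\beta|U\Phi_{b,\beta}|\,r_1^{|\beta|}$ converges in $L^2(\pi_\mu)$, hence almost everywhere. So, for $\pi_\mu$-almost every $g$,
\[
u_g(a)=\sum_\beta(U\Phi_{b,\beta})(g)\,(a-b)^\beta
\]
is holomorphic on $P$. For each $a\in P$, the function $g\mapsto u_g(a)$ represents $U\Phi_a$. Cover $D$ by countably many such polydiscs. For almost every $g$, the local definitions agree on a countable dense subset of each overlap, and hence on the whole overlap. We obtain a jointly measurable function $u_g(a)$, holomorphic in $a\in D$, with
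\begin{equation}\label{u norm}
\int|u_g(a)|^2\,\pi_\mu(\mathrm dg)=\|U\Phi_a\|^2=c\,K(a),\qquad a\in D .
\end{equation}
Since $U$ commutes with Bochner integrals, each $\psi\in C_c(D_0)$ satisfies $\E\psi(g^{-1}X)=\int\psi(a)\,u_g(a)\dd a$ for almost every $g$. Let $\psi$ run through a countable dense family. It follows that, for almost every $g$, the holomorphic function
\begin{equation}\label{local density}
z\mapsto J_g^{-1}\,u_g(g^{-1}z),\qquad z\in g(D),
\end{equation}
restricts to a density of $\mu$ on $g(D_0)$. Call such a $g$ good.

\smallskip
\emph{Step 4: the density is entire.} Affine dependence of $k+1$ points is an invariant event, so it has probability zero by (\ref{hypothesis}). Hence $\mu$ charges no affine subspace of dimension less than $k$. In particular, $\pi_\mu\ne0$, and for every fixed $x\in\R^d$ the points $x,X_1,\dots,X_k$ are almost surely affinely independent. So $x\in g(D_0)$ for some good $g$, and $\mu$ has a real-analytic density near $x$. Continuous local densities agree on overlaps. Thus $\mu$ has a real-analytic density $p$ on $\R^d$, which is necessarily positive almost everywhere. It follows that $\pi_\mu$ has full support and that the good $g$ are dense in $\G$.

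Let $B$ be a closed ball in $\C^d$ centered at the origin, and fix $a_0\in D_0$. For large $s$, the map $g_0a=s(a-a_0)$ satisfies $g_0^{-1}(B)\subset D$. The same inclusion holds for a good $g$ close to $g_0$, and then (\ref{local density}) extends $p$ holomorphically to the interior of $B$. Hence $p$ is entire. For good $g$, the equality $u_g(a)=J_g\,p(ga)$ holds on $D_0$, and therefore on $D$. Now (\ref{u norm}) is (\ref{master}). \qed

\subsection{Proof of Corollary \ref{COR lines}}\label{APP lines}

Let $\zeta=e^{i\alpha}$ and $a=\zeta e_d$. With $y=g0$ and $v=L_ge_d$, we have $ga=y+e^{i\alpha}v$.

Under (G2), $\tr S(a)=2\tau(\alpha)/3$. The image of $s^{2d-1}\dd s\dd O$ under $v=sOe_d$ is $C|v|^d\dd v$. So (\ref{master}) gives (\ref{lines}).

Under (G1), let $A$ be the $(d+1)\times(d+2)$ matrix with columns $(1,x_j^\top)^\top$, where the $x_j$ are as in (\ref{scatter}). Then $\det(AA^\top)=(d+2)\det S(a)$. Up to sign, the maximal minors of $A$ are $\zeta$, $\overline\zeta$, $\zeta-\overline\zeta$, and $d-1$ zeros. The Cauchy--Binet formula yields
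\[
(d+2)\det S(a)=\zeta^2+\overline\zeta^{\,2}+(\zeta-\overline\zeta)^2=2\tau(\alpha)>0 .
\]
By (\ref{scatter}), $S(a)$ is a rank-one perturbation of the positive definite matrix $S(a')$, so it has at most one non-positive eigenvalue. Hence $a\in D$, and (\ref{master}) reads
\[
\int\!\!\int p(y)\,\big|p(y+e^{i\alpha}v)\big|^2\ \E\big|\det(X_2-y,\dots,X_d-y,v)\big|\dd y\dd v=C\,\tau(\alpha)^{-(d+1)/2}.
\]
The modulus of the determinant is $|v|$ times the product, over $j=2,\dots,d$, of the distances from $X_j$ to the affine hull of $y,y+v,X_2,\dots,X_{j-1}$. Each of these hulls lies in a hyperplane. As $p$ is bounded away from zero on some ball, there is an $\varepsilon>0$ with $\E\operatorname{dist}(X,H)\ge\varepsilon$ for all affine hyperplanes $H$. By successive conditioning, the expected modulus of the determinant is at least $\varepsilon^{d-1}|v|$, and (\ref{lines}) follows. \qed

\subsection{Proof of Lemma \ref{LEM one variable}}\label{APP one variable}

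We use four classical facts.
\begin{itemize}
\item[(F1)] If $\phi\not\equiv0$ is bounded and holomorphic in the right half-plane, then $\limsup_{t\to\infty}t^{-1}\log|\phi(t)|$ is a finite number $-\kappa\le0$. Moreover, $t^{-1}\log|\phi(t)|\to-\kappa$ as $t\to\infty$ outside a set $E\subset[1,\infty)$ of finite logarithmic measure, that is, with $\int_E\mathrm dt/t<\infty$ [see \cite{AH49} and Section 7.2 of \cite{B54}].
\item[(F2)] If $f\not\equiv0$ is entire and $\log M_f(R)=O(R^3)$, then its indicator $h(\vartheta)=\limsup_{R\to\infty}R^{-3}\log|f(Re^{i\vartheta})|$ satisfies $h(\vartheta)+h(\vartheta+\pi/3)\ge0$ [see Lecture 8 of \cite{L96}].
\item[(F3)] An entire function of exponential type zero that is polynomially bounded on $\R$ is a polynomial [see Section 6.2 of \cite{B54}].
\item[(F4)] A polynomial $P$ of degree at most $\ell$ satisfies $\max_{[0,1]}|P'|\le2\ell^2\max_{[0,1]}|P|$ (Markov's inequality).
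\end{itemize}

\emph{Step 1: a pointwise bound.} For $w\in\C$, put $\delta(w)=|w'|-\sqrt3\,|w''|$. This function is $2$-Lipschitz, and $\delta(w)\le|w|$. The points $w=se^{i\alpha}$ in (\ref{one variable}) fill the double sector $\{\delta>0\}$, with area element $|s|\dd s\dd\alpha$. On this sector,
\[
\tau(\alpha)=\frac{\delta(w)\,\big(|w'|+\sqrt3\,|w''|\big)}{|w|^2}\ge\frac{\delta(w)}{|w|}.
\]
So the inner double integral in (\ref{one variable}) is at least the area integral of $|f(r+w)|^2\,\delta(w)^N|w|^{-2}$ over the sector. On the disc of radius $\delta(w)/4$ around $w$, the function $\delta$ is at least $\delta(w)/2$, and the modulus is at most $2|w|$. The sub-mean value property of $|f|^2$ on this disc gives an integrable function $\Lambda:\R\to[0,\infty]$ such that
\begin{equation}\label{pointwise}
f(r)\,|f(r+w)|^2\le\Lambda(r)\,\frac{|w|^2}{\delta(w)^{N+2}},\qquad r\in\R,\quad\delta(w)>0 .
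\end{equation}

\emph{Step 2: growth.} Choose $r\le-1$ with $f(r)>0$ and $\Lambda(r)<\infty$. If $|\arg\zeta|\le\pi/6$, then $\delta(\zeta-r)\ge1$, so (\ref{pointwise}) gives $|f(\zeta)|\le C(1+|\zeta|)$. Choosing $r\ge1$ instead gives the same bound for $f(-\zeta)$. Thus (F1) applies to the functions $\phi_\pm(z)=f(\pm z^{1/3})/(1+z^{1/3})$. We obtain $\kappa_\pm\in[0,\infty)$ with
\[
\limsup_{r\to\infty}r^{-3}\log f(\pm r)=-\kappa_\pm ,
\]
and these upper limits are limits outside a set of finite logarithmic measure. The set $\{r\ge1\mid\Lambda(-r)>1\}$ has finite logarithmic measure as well. For every $b>0$, we can therefore choose numbers $r_R$ such that, as $R\to\infty$,
\[
r_R/R\to b,\qquad\Lambda(-r_R)\le1,\qquad\log f(-r_R)=-\big(\kappa_-b^3+o(1)\big)R^3 .
\]
Using (\ref{pointwise}) with $r=-r_R$, we find, uniformly in $\zeta$,
\begin{equation}\label{growth}
2\log|f(\zeta)|\le\big(\kappa_-b^3+o(1)\big)R^3\qquad\text{if }|\zeta|=R\text{ and }\delta(\zeta+r_R)\ge1 .
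\end{equation}
Since $\delta(\zeta+r_R)\ge r_R-2R$, the choice $b=3$ covers the whole circle for large $R$. Hence
\begin{equation}\label{type}
\limsup_{R\to\infty}R^{-3}\log M_f(R)\le27\kappa_-/2 ,
\end{equation}
and (F2) applies. For $\zeta=Re^{i\pi/3}$, we have $\delta(\zeta+r_R)=r_R-R$, so every $b>1$ is admissible in (\ref{growth}). This gives $h(\pi/3)\le\kappa_-/2$. As $h(0)=-\kappa_+$, (F2) implies $\kappa_+\le\kappa_-/2$.

The function $\zeta\mapsto f(-\zeta)$ satisfies the same hypotheses, so $\kappa_-\le\kappa_+/2$ as well. Therefore $\kappa_+=\kappa_-=0$, and (\ref{type}) proves the first claim.

\smallskip
\emph{Step 3: passing to the boundary of the sector.} For $R>1$, define the entire function
\[
q_R(t)=\int_{1\le|r|\le R}r^2f(r)\,f(t\omega r)\,f(t\overline\omega r)\dd r,\qquad t\in\C .
\]
For real $t$, the integrand equals $r^2f(r)\,|f(t\omega r)|^2\ge0$. If $0\le t<1$, the point $w=t\omega r-r$ satisfies $\delta(w)=(1-t)|r|$ and $|w|\le2|r|$. By (\ref{pointwise}) and $N\ge2$,
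\begin{equation}\label{inside}
0\le q_R(t)\le C\,(1-t)^{-N-2},\qquad0\le t<1,
\end{equation}
where $C$ does not depend on $R$.

By Step 2, $|q_R(t)|\le2R^3M_f(4R)^3\le e^{R^3}$ for $|t|\le4$ and large $R$. Let $P$ be the Taylor polynomial of $q_R$ at zero of degree $\ell=\lceil R^3\rceil$. Cauchy's estimates give $|q_R-P|\le e^{R^3}4^{-\ell}\le1$ on $[0,1]$. With $\varepsilon=1/(4\ell^2)$, (F4) yields
\[
\max_{[0,1]}|P|\le\max_{[0,1-\varepsilon]}|P|+\tfrac12\max_{[0,1]}|P| .
\]
Together with (\ref{inside}), this shows that, for large $R$,
\begin{equation}\label{boundary}
q_R(1)\le1+2\big(1+C\varepsilon^{-N-2}\big)\le CR^{6N+12}.
\end{equation}

\emph{Step 4: conclusion.} The function $F(\zeta)=f(\zeta)f(\omega\zeta)f(\overline\omega\zeta)$ is non-negative on $\R$ and satisfies $F(\omega\zeta)=F(\zeta)$. Hence $F(\zeta)=H'(\zeta^3)$ for an entire function $H$ with $H(0)=0$, where the prime now denotes the derivative. By Step 2, $H$ has exponential type zero. For real $x$, we have $H(x^3)=3\int_0^xr^2F(r)\dd r$, so $H$ is polynomially bounded on $\R$ by (\ref{boundary}). By (F3), $H$ is a polynomial, and so is $F$. \qed

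\subsection{Proof of Theorem \ref{THM rigidity}}\label{APP rigidity}

Condition (\ref{lines}) is not affected by translations of $p$. We equip the unit sphere of $\R^d$ with its surface measure, which is the counting measure if $d=1$.

\smallskip
\emph{Step 1: restriction to lines.} Put $N=d+\sigma\ge2$. Multiply (\ref{lines}) by $\tau(\alpha)^N$ and integrate over $\alpha$, which gives a finite value. Write $v=s\theta$ with $s\in\R$ and $|\theta|=1$, and write $y=b+r\theta$ with $b\perp\theta$. By Tonelli's theorem, $f(\zeta)=p(b+\zeta\theta)$ satisfies (\ref{one variable}) for almost every $\theta$ and almost every $b\perp\theta$.

Moving $b$ in the direction $\theta$ does not affect (\ref{one variable}). So the condition holds for almost every pair $(\theta,b)$ with $b\in\R^d$. By Fubini's theorem, there is a $b$ with $p(b)>0$ for which it holds for almost every $\theta$. After a translation, we may take $b=0$.

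Put $F(z)=p(z)\,p(\omega z)\,p(\overline\omega z)$ for $z\in\C^d$, and let $F=\sum_jF_j$ be its expansion into homogeneous polynomials. By Lemma \ref{LEM one variable}, for almost every $\theta$ only finitely many of the numbers $F_j(\theta)$ are non-zero. So there are an index $j_0$ and a set of directions of positive measure on which all $F_j$ with $j>j_0$ vanish. These $F_j$ vanish identically. Hence $F$ is a polynomial, and $F(0)>0$.

\smallskip
\emph{Step 2: factorization.} Let $\ell$ be the degree of $F$. Choose linear coordinates $z=(z_*,z_d)$ in which the coefficient of $z_d^\ell$ is non-zero. Then $F(z_*,\cdot)$, and with it $p(z_*,\cdot)$, has at most $\ell$ zeros, counted with multiplicity, and they all satisfy $|z_d|\le C(1+|z_*|)$. The power sums of the zeros of $p(z_*,\cdot)$ are the integrals
\[
\frac1{2\pi i}\oint\zeta^j\,\frac{\partial_dp(z_*,\zeta)}{p(z_*,\zeta)}\dd\zeta,\qquad j\ge0,
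\]
over large circles. They are entire in $z_*$ and grow at most polynomially, so they are polynomials. The case $j=0$ shows that the number of zeros is constant. By Newton's identities, the monic polynomial in $z_d$ with these zeros is a polynomial $Q$ in $z$. The quotient $p/Q$ is entire by Cauchy's formula in $z_d$, and it has no zeros. Thus $p=Qe^\chi$ with an entire function $\chi$, and $Q(0)\ne0$.

For almost every $\theta$, the growth bound in Lemma \ref{LEM one variable} gives $\operatorname{Re}\chi(\zeta\theta)\le o(|\zeta|^3)$. By the Borel--Carath\'eodory inequality, $\zeta\mapsto\chi(\zeta\theta)$ is then a polynomial of degree at most two. The homogeneous expansion of $\chi$ shows that $\chi$ itself has degree at most two.

Absorbing a constant into $Q$, we may assume that $\chi(0)=0$. Let $Q^*$ and $\chi^*$ arise by conjugating the coefficients. As $p$ is real on $\R^d$, we have $Qe^\chi=Q^*e^{\chi^*}$. So $e^{\chi-\chi^*}$ is rational, and hence constant. Therefore $\chi$ and $Q$ have real coefficients, and $Q\ge0$ on $\R^d$.

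Write the quadratic part of $\chi$ as $-x\cdot\Gamma x/2$ with a symmetric matrix $\Gamma$. If $\Gamma$ had a non-positive eigenvalue, $p$ would fail to be integrable on almost every line parallel to a corresponding eigenvector. So $\Gamma$ is positive definite. After another translation,
\[
p(z)=Q(z)\exp(-z\cdot\Gamma z/2)
\]
with a polynomial $Q\not\equiv0$ that is non-negative on $\R^d$.

\smallskip
\emph{Step 3: the polynomial is constant.} Abbreviate $\tau=\tau(\alpha)$. In (\ref{lines}), substitute $y=u-\frac23v\cos\alpha$. The exponential factors combine to $\exp(-\frac32\,u\cdot\Gamma u-\frac\tau3\,v\cdot\Gamma v)$. Replacing $v$ by $v/\sqrt\tau$, we obtain
\[
\int\!\!\int Q\Big(u-\frac{2\cos\alpha}{3\sqrt\tau}\,v\Big)\,
\Big|Q\Big(u+\frac{\cos\alpha+3i\sin\alpha}{3\sqrt\tau}\,v\Big)\Big|^2\,
|v|^\sigma\,e^{-\frac32u\cdot\Gamma u-\frac13v\cdot\Gamma v}\dd u\dd v\le C
\]
for all $|\alpha|<\pi/6$. The integrand is non-negative. Let $\alpha\nearrow\pi/6$, so that $\tau\to0$. If $Q$ had positive degree, the integrand would tend to infinity for every $u$ and every $v$ at which the leading form of $Q$ does not vanish. This contradicts Fatou's lemma. Hence $Q$ is constant, and $p$ is a normal density. \qed

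\end{document}
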